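\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Hom}{\mathsf{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Bounded complexes of permutation modules for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite $p$-group, and let $\cH$ be a collection of
elementary abelian subgroups, closed under conjugation. In characteristic
$p$, all bounded exact complexes of permutation modules with stabilisers
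in $\cH$ are contractible if and only if no member of $\cH$ has index $p$
in another. Benson and Carlson proved this when $G$ itself is elementary
abelian. For arbitrary stabilisers, the natural condition is that no
member is normal in a larger one with cyclic or generalised quaternion
quotient. This condition is necessary and sufficient for
intersection-closed collections of $p$-subgroups of any finite group. It
is not sufficient in general: for an abelian $p$-group, it suffices for
all collections exactly when the Frattini subgroup is cyclic.
\end{abstract}

\maketitle

\section{Introduction}

Exact complexes of permutation modules that do not split are plentiful in
modular representation theory. Over a $p$-group, every finitely generated
module has a finite permutation resolution, by work of Balmer and
Benson~\cite{BB} in the elementary abelian case and of Balmer and
Gallauer~\cite{BG1} in general. The tensor triangular geometry of bounded
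complexes of permutation modules is determined in~\cite{BG2}. Splitting
theorems therefore need a hypothesis. One may restrict the differentials,
as in the results of Kropholler and Wall discussed by Hambleton and
Yal\c{c}\i n~\cite{HY}, or one may restrict the stabilisers.

This paper is about the second kind of hypothesis. Fix a finite group $G$
and a field $k$ of prime characteristic $p$. A \emph{collection} is a set
$\cH$ of subgroups of $G$ that is closed under conjugation. We call $\cH$
\emph{rigid} if every bounded exact complex whose terms are finite direct
sums of modules $k(G/E)$, with $E\in\cH$, is contractible. Benson and
Carlson~\cite{BC} proved that when $G$ is an elementary abelian $p$-group,
$\cH$ is rigid if and only if no member has index $p$ in another. We know
of no later extension of their theorem.

Our main result, Theorem~\ref{thm:main}, gives the same criterion for
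collections of elementary abelian subgroups of an arbitrary finite
$p$-group. It also shows that a complex with no contractible summands
fails to be exact as soon as its stabilisers of largest order satisfy the
hypothesis, whatever the smaller ones may be. One cannot simply restrict
to elementary abelian subgroups and apply~\cite{BC}, because restriction
introduces intersections of stabilisers, and hence inclusions of index
$p$. In place of the spectral sequence of~\cite{BC}, we use a chief series
of $G$ to construct a quotient complex, which we test on a cyclic shifted
subgroup. The idea of detecting a largest stabiliser at a generic point of
its variety comes from~\cite{BC}.

When the stabilisers need not be elementary abelian, periodic resolutions
give further obstructions. Call $p$-subgroups $E<F$ a \emph{periodic pair}
if $E$ is normal in $F$ and $F/E$ is cyclic or generalised quaternion. A
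rigid collection contains no periodic pair, and one would like the
converse to hold for all collections of $p$-subgroups. We prove it in every
finite group for collections closed under intersection
(Theorem~\ref{thm:int}). In general it is false, at every prime. The group
$C_{p^2}\times C_{p^2}$ has a collection of three subgroups that is not
rigid, although any two of them form a rigid collection
(Theorem~\ref{thm:example}). So rigidity cannot be decided by looking at
pairs. An abelian $p$-group satisfies the converse precisely when it has no
subgroup $C_{p^2}\times C_{p^2}$ (Theorem~\ref{thm:abelian}). The closing
remarks show that the hypotheses of the main theorem are needed, and say
what is left open.

\section{Preliminaries}\label{sec:prelim}

All modules are finitely generated and all complexes are bounded. For a
$p$-subgroup $L$ of $G$, the Brauer quotient
$M(L)=M^L/\sum_{Q<L}\mathrm{Tr}_Q^L(M^Q)$ is an additive functor. It takes
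the permutation module $kX$ to the permutation module $k(X^L)$ for
$N_G(L)/L$, and takes the matrix of a homomorphism to its submatrix on the
$L$-fixed points; see~\cite{Broue}. The first lemma is the construction
used in~\cite{BC}.

\begin{lemma}\label{le:periodic}
A rigid collection contains no periodic pair.
\end{lemma}

\begin{proof}
If $E<F$ is a periodic pair, there is an exact sequence of
$k(F/E)$-modules with $k$ at both ends and free modules in between. Inflate
it to $F$ and induce it to $G$. The last map does not split, since the
Brauer quotient at $F$ vanishes on its source but not on its target.
\end{proof}

For the rest of this section, $G$ is a $p$-group. The kernel of the
augmentation $\varepsilon\colon k(G/E)\to k$ is then the unique maximal
submodule, so $k(G/E)$ is indecomposable. The \emph{stabilisers} of a
complex $C^*$ of permutation modules are the subgroups $E$ for which
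$k(G/E)$ is a summand of some term. A stabiliser is \emph{maximal} if no
other stabiliser contains it.

We call $C^*$ \emph{reduced} if no component of the differential between
indecomposable summands is an isomorphism. Cancelling such components
expresses any complex as the direct sum of a reduced complex and a
contractible one. Let $\theta_F(M)$ be the quotient of
$\Hom_{kG}(k(G/F),M)$ by the subspace of maps that are not split injective.
This is an additive functor, and its dimension is the multiplicity of
$k(G/F)$ in $M$. If $C^*$ is reduced, then $\theta_F(C^*)$ has zero
differential.

\begin{lemma}\label{le:maps}
Let $N$ be a normal subgroup of $G$, let $f\colon k(G/E)\to k(G/E')$ be a
homomorphism, and let $q\colon k(G/E')\to k(G/E'N)$ be the natural map.
\begin{enumerate}
\item[(i)] If $qf\ne0$, then $E\cap N$ is conjugate to a subgroup of $E'$.
\item[(ii)] If $\varepsilon f\ne0$ and $f$ is not an isomorphism, then $E$
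is conjugate to a proper subgroup of $E'$.
\item[(iii)] A nonzero reduced complex whose stabilisers are all maximal is
not exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The image under $f$ of the generating coset $E$ is a linear combination of
orbit sums for $E\cap N$. If $E\cap N$ has no fixed point on $G/E'$, then
each orbit has length divisible by $p$ and maps to a single point of
$G/E'N$, so $qf=0$. This proves (i). For (ii), take $N=G$ and note that
$\varepsilon f\ne0$ makes $f$ surjective. In (iii), part (ii) shows that
the differential into the last nonzero term is not surjective.
\end{proof}

Extending the field does not affect the stabilisers of a complex, or
whether it is exact or reduced. So whenever varieties are used, we take $k$
to be algebraically closed.

Let $F$ be an elementary abelian $p$-group, let $J$ be the radical of $kF$,
and set $V_F=J/J^2\cong k\otimes_{\mathbb F_p}F$. An element
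$u\in J\setminus J^2$ generates a subalgebra $k[u]\cong k[t]/(t^p)$. We use
two standard facts. First, the bounded derived category of a self-injective
algebra modulo the perfect complexes is its stable module
category~\cite{Rickard}. Second, whether a $kF$-module is free over $k[u]$
depends only on $u+J^2$, and the classes for which it is not free form,
together with $0$, a closed homogeneous subvariety of
$V_F$~\cite{Carlson}. Hence a complex $C^*$ has a closed homogeneous
\emph{rank variety}
\[
V_F(C^*)=\{0\}\cup\{\,u+J^2\mid C^*\text{ is not perfect over }k[u]\,\}.
\]
It lies in the union of the varieties of the terms, and it is $\{0\}$ if
$C^*$ is exact. For $Q\le F$ we have $V_F(k(F/Q))=V_Q$.

Call $u$ \emph{generic} if its class lies in no $V_Q$ with $Q<F$. A
permutation module with no $F$-fixed basis element is free over $k[u]$ for
generic $u$. If $F\ne1$, the generic classes are dense, so $V_F(C^*)=V_F$
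if and only if $C^*$ is perfect over $k[u]$ for no generic $u$.

The next lemma lets us discard certain stabilisers. Its proof is an
instance of the principle that an object decomposes along a disconnection
of its support; compare Balmer~\cite{Balmer}.

\begin{lemma}\label{le:discard}
Let $C^*$ be a reduced complex with an elementary abelian stabiliser $F$ of
order $p^s>1$. Let $\cX$ be the set of maximal stabilisers of order
$p^{s-1}$, let $\cY$ be the set of all other stabilisers, and let $\cF$ be
the set of all subgroups of $G$ of order at most $p^{s-2}$. Then there is a
reduced complex $D^*$ whose stabilisers lie in $\cY\cup\cF$ and include
$F$, such that $V_F(D^*)=V_F$ if and only if $V_F(C^*)=V_F$.
\end{lemma}

\begin{proof}
Let $\cK$ be the homotopy category of bounded complexes of permutation
modules. Let $\cN$, $\cK_1$ and $\cK_2$ be the full triangulated
subcategories of objects isomorphic to complexes with stabilisers in $\cF$,
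$\cY\cup\cF$ and $\cX\cup\cF$, respectively. By the Mackey formula, $\cN$
is a tensor ideal. So the self-adjoint functors $k(G/E)\otimes-$ induce
self-adjoint functors on the Verdier quotient $\cK/\cN$.

If $E\in\cX$ and $E'\in\cY$, then $E$ meets each conjugate of $E'$ in a
proper subgroup of $E$. Thus $k(G/E)\otimes k(G/E')$ lies in $\cN$. By
adjunction, $\cK/\cN$ has no nonzero maps, in either direction, between
shifts of $k(G/E)$ and of $k(G/E')$. Therefore the full triangulated
subcategories $\cK_1/\cN$ and $\cK_2/\cN$ are mutually orthogonal, and the
direct sums of an object from each form a triangulated subcategory. This
subcategory contains the terms of $C^*$, and so it contains $C^*$. Write
$C^*\cong D^*\oplus U^*$ in $\cK/\cN$, where $U^*\in\cK_2$ and $D^*$ is
reduced with stabilisers in $\cY\cup\cF$.

No member of $\cX\cup\cF$ contains $F$. Hence $\theta_F$ vanishes on
$\cK_2$, and so does restriction to the stable category of $k[u]$ for
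generic $u\in kF$. These functors factor through $\cK/\cN$ and take
isomorphic values on $C^*$ and $D^*$. Both assertions about $F$ follow.
\end{proof}

\section{The main theorem}\label{sec:main}

We now turn to complexes over an arbitrary $p$-group whose largest
stabilisers are elementary abelian.

\begin{theorem}\label{thm:main}
Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$.
\begin{enumerate}
\item[(i)] A collection $\cH$ of elementary abelian subgroups of $G$ is
rigid if and only if no member of $\cH$ is a subgroup of index $p$ in
another.
\item[(ii)] More generally, let $C^*$ be a nonzero reduced bounded complex
of permutation $kG$-modules. Suppose that its stabilisers of largest order
are elementary abelian, and that none of them contains a stabiliser with
index $p$. Then $C^*$ is not exact, and $V_F(C^*)=V_F$ for some stabiliser
$F$ of largest order.
\end{enumerate}
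\end{theorem}

The proof depends on a way of ordering subgroups. Fix a chief series
\[
G=G_0>G_1>\dots>G_n=1,
\]
so that each $G_j$ is normal in $G$ and has index $p^j$. For subgroups $E$
and $F$, write $E\prec F$ if there is an index $j$ such that
\begin{equation}\label{eq:order}
|E\cap G_j|<|F\cap G_j|
\qquad\text{and}\qquad
|E\cap G_i|=|F\cap G_i|\quad\text{for all }i>j.
\end{equation}
This is a lexicographic comparison, and it depends only on the conjugacy
classes of $E$ and $F$. Every proper subgroup $E$ of $F$ satisfies
$E\prec F$.

\begin{prop}\label{pr:key}
Let $C^*$ be a reduced complex, and let $F$ be a maximal stabiliser that is
elementary abelian of order $p^s>1$. Suppose that every stabiliser
$E\prec F$ either has order at most $p^{s-2}$, or is maximal and has order
$p^{s-1}$. Then $V_F(C^*)=V_F$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:discard}, we may assume that every stabiliser $E\prec F$
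has order at most $p^{s-2}$. This replacement keeps $F$ maximal. For such a
stabiliser $E$, let $j(E)$ be the index $j$ in \eqref{eq:order}, and put
\[
E^+=EG_{j(E)}.
\]
We need two observations.
\begin{enumerate}
\item[(a)] If $E\prec F$ is a stabiliser, then $F$ has no fixed point on
$G/E^+$.
\item[(b)] If $E$ and $E'$ are stabilisers, $E'\prec F$, and
$E\cap G_{j(E')}$ is conjugate to a subgroup of $E'$, then $E\prec F$ and
$j(E)\ge j(E')$.
\end{enumerate}
For (a), let $j=j(E)$. Since $|G_j:G_{j+1}|=p$, condition \eqref{eq:order}
gives $|F\cap G_j|=p\,|E\cap G_j|$. Therefore
\[
|E^+/G_j|=\frac{|E|}{|E\cap G_j|}\le\frac{p^{s-1}}{|F\cap G_j|}<|FG_j/G_j|,
\]
and no conjugate of $E^+$ contains $F$. For (b), we have
\[
|E\cap G_i|\le|E'\cap G_i|\le|F\cap G_i|\qquad\text{for all }i\ge j(E'),
\]
and the second inequality is strict for $i=j(E')$. So the largest $i$ with
$|E\cap G_i|\ne|F\cap G_i|$ is at least $j(E')$, and for that $i$ the first
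order is the smaller.

Next we construct a quotient of $C^*$. Fix a decomposition of each term
into transitive permutation modules. Let $m$ be the largest degree in which
$k(G/F)$ occurs, and choose one summand $S\cong k(G/F)$ of $C^m$. Define a
surjection $q$ on each summand $M=k(G/E)$ as follows:
\[
q|_M=\begin{cases}
\text{the natural map }k(G/E)\to k(G/E^+)&\text{if }E\prec F,\\
\text{the augmentation }S\to k&\text{if }M=S,\\
\text{the zero map }M\to0&\text{otherwise.}
\end{cases}
\]
Taking direct sums gives surjections $q\colon C^i\to\bar C^i$.

We claim that the kernel of $q$ is a subcomplex. Let $f\colon M\to M'$ be a
component of the differential, with $M=k(G/E)$ and $M'=k(G/E')$, and
suppose that $qf\ne0$. We must show that $qf$ factors through $q|_M$. If
$E'\prec F$, then Lemma~\ref{le:maps}(i) and (b) show that $E\prec F$ and
$G_{j(E)}\le G_{j(E')}$. So $G_{j(E)}$ acts trivially on $q(M')$, and $qf$
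factors through $k(G/E^+)$. The only other possibility is $M'=S$. As $C^*$
is reduced, Lemma~\ref{le:maps}(ii) shows that $E$ is then conjugate to a
proper subgroup of $F$. Thus $E\prec F$, and $qf$ factors through
$k(G/E^+)$ because its target is trivial. This proves the claim, and makes
$q\colon C^*\to\bar C^*$ a map of complexes.

Let $u\in kF$ be generic, and restrict everything to $k[u]$. By (a), the
module $\bar C^i$ is free for $i\ne m$, while $\bar C^m$ is the direct sum
of $q(S)=k$ and a free module. Also, $C^i$ is free for $i>m$, by the
maximality of $F$ and of $m$. Write $C^{\ge m}$ for the subcomplex of terms
in degree at least $m$, and consider the commutative diagram
\[
\xymatrix{
C^m[-m]\ar[d]_q & C^{\ge m}\ar[l]\ar[r]\ar[d]_q & C^*\ar[d]^q\\
\bar C^m[-m] & \bar C^{\ge m}\ar[l]\ar[r] & \bar C^*.
}
\]
In the stable category of $k[u]$, the two arrows pointing left and the
lower right arrow are isomorphisms. The left vertical arrow is nonzero
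there, since an $F$-fixed basis element of $S$ splits the augmentation
$S\to k$ over $k[u]$. It follows that the right vertical arrow is nonzero.
So $C^*$ is not perfect over $k[u]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Let $p^s$ be the largest order of a stabiliser. If
$s=0$, then Lemma~\ref{le:maps}(iii) applies. Otherwise, fix any chief
series, and among the stabilisers of order $p^s$ choose $F$ minimal with
respect to $\prec$. Every stabiliser $E\prec F$ then has order at most
$p^{s-1}$, and those of order $p^{s-1}$ are maximal by hypothesis.
Proposition~\ref{pr:key} gives $V_F(C^*)=V_F\ne\{0\}$, so $C^*$ is not
exact.

The condition in (i) is necessary by Lemma~\ref{le:periodic}. If it holds,
then (ii) shows that the reduced part of an exact complex with stabilisers
in $\cH$ is zero. Such a complex is therefore contractible.
\end{proof}

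\section{Applications and a counterexample}\label{sec:app}

In this section we ask when the converse of Lemma~\ref{le:periodic} holds.
The first answer places no restriction on the structure of the group or of
the $p$-subgroups.

\begin{theorem}\label{thm:int}
Let $G$ be any finite group, and let $\cH$ be a collection of $p$-subgroups
such that $E\cap F\in\cH$ whenever $E,F\in\cH$. Then $\cH$ is rigid if and
only if it contains no periodic pair.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{le:periodic}. For sufficiency we use induction on
$|G|$. Let $C^*$ be an exact complex with stabilisers in $\cH$. If
$F\in\cH$ is a proper subgroup of $G$, then by the Mackey formula the
restriction of $C^*$ to $F$ has stabilisers in $\{E\in\cH\mid E\le F\}$. By
induction this restriction is contractible. Hence, in the homotopy category
of $kG$-modules, there is no nonzero map from a shift of $k(G/F)$ to $C^*$.
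If the terms of $C^*$ involve only such modules $k(G/F)$, it follows that
the identity of $C^*$ is null homotopic.

We may therefore suppose that $G\in\cH$, so that $G$ is a $p$-group, and
that $C^*$ is reduced. It is enough to show that $k$ is not a summand of any
term. The case $\cH=\{G\}$ is clear, so let $L$ be a maximal member of
$\cH\setminus\{G\}$, and put $N=N_G(L)$.

We claim that $N/L$ has a subgroup $K/L\cong C_p\times C_p$. Recall that a
$p$-group with no such subgroup is cyclic or generalised quaternion. If
$N=G$, the claim holds because $L<G$ is not a periodic pair. If $N<G$,
choose $g\in N_G(N)\setminus N$. Then $L$ and $L^g$ are distinct normal
subgroups of $N$ of the same order, and the nontrivial group
$L^g/(L\cap L^g)$ embeds in $N/L$. The claim now holds because
$L\cap L^g<L^g$ is not a periodic pair.

The restriction of $C^*$ to $L$ is contractible, so the Brauer quotient
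$C^*(L)$ is exact. A basis element fixed by $L$ has stabiliser $L$ or $G$.
So the only possible stabilisers of $C^*(L)$ in $K/L$ are $1$ and $K/L$,
and $C^*(L)$ is contractible over $K/L$ by Theorem~\ref{thm:main}. Its
Brauer quotient at $K/L$ is $C^*(G)$, which is therefore exact. But
$C^*(G)$ has zero differential, as $C^*$ is reduced. Thus $C^*(G)=0$, and
$k$ does not occur in $C^*$.
\end{proof}

Without closure under intersection, there are exact complexes of a
different kind.

\begin{theorem}\label{thm:example}
Let $G=\langle a\rangle\times\langle b\rangle\cong C_{p^2}\times C_{p^2}$,
and put $M=k(G/\langle a^p\rangle)$ and $N=k(G/\langle b^p\rangle)$. There
is an exact complex
\[
0\to k\to M\oplus k\to M^2\oplus N\to M^2\oplus N^2\to M^2\oplus N
\to M\oplus k\to k\to0
\]
that is not contractible. Thus $\{G,\langle a^p\rangle,\langle b^p\rangle\}$
is not rigid, although it contains no periodic pair and all of its proper
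subcollections are rigid.
\end{theorem}

\begin{proof}
We use lower indices in this proof. Let $A=k[t]/(t^{p^2})$,
$B=k[t]/(t^p)$ and $r=p^2-p$. Identify $kG$ with $A\otimes A$ by
$a-1=t\otimes1$ and $b-1=1\otimes t$, so that $M=B\otimes A$ and
$N=A\otimes B$. Let $\pi\colon A\to B$ be the quotient map, and let
$\iota\colon B\to A$ be the module map with $\iota(1)=t^r$. Then $\pi$ kills
the socle, the image of $\iota$ lies in the radical, and $\pi\iota=0$
because $r\ge p$. Consider the complexes
\[
P=(A\xrightarrow{\,t\,}A),\qquad
Q=(B\xrightarrow{\,t\,}B),\qquad
R=(B\xrightarrow{\,t\,}B\xrightarrow{t^{p-1}}B\xrightarrow{\,t\,}B),
\]
each ending in degree $0$. The homology of each has a basis consisting of a
class $\beta$, represented by $1$ in degree $0$, and a class $\tau$,
represented by the highest nonzero power of $t$ in the top degree.

The map $\pi$ gives chain maps $P\to Q$ and $P\to R$ of degree $0$, which
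send $\beta$ to $\beta$ and $\tau$ to $0$. The map $\iota$ gives chain maps
$Q\to P$ of degree $0$ and $R\to P$ of degree $-2$, which send $\beta$ to
$0$ and $\tau$ to $\tau$. So we have chain maps
\[
\phi=\iota\otimes\pi\colon R\otimes P\to P\otimes Q,\qquad
\psi=\pi\otimes\iota\colon P\otimes Q\to R\otimes P
\]
of degrees $-2$ and $0$. Each of $\phi\psi$ and $\psi\phi$ has $\pi\iota$
as a tensor factor, so both are zero.

Form $X$ from $R\otimes P$, and $Y$ from $P\otimes Q$, by adjoining a copy
of $k$ at each end, using the inclusion of the socle of the top term and
the augmentation of the bottom term. Both $\phi$ and $\psi$ kill socles and
have images in radicals. Hence they remain chain maps when extended by zero
to $X$ and $Y$. By the K\"unneth formula, the homology of each of $X$ and
$Y$ has basis $\beta\otimes\tau$, $\tau\otimes\beta$. On homology,
\begin{equation}\label{eq:homology}
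\phi(\tau\otimes\beta)=\tau\otimes\beta,\qquad
\psi(\beta\otimes\tau)=\beta\otimes\tau,\qquad
\phi(\beta\otimes\tau)=0=\psi(\tau\otimes\beta).
\end{equation}

Set $C_i=X_i\oplus Y_{i-1}$, and define maps of degree $-1$ by
\[
d'(x,y)=(dx,-dy),\qquad d''(x,y)=(\psi y,\phi x).
\]
These square to zero and anticommute, so $d'+d''$ is a differential. The
terms of $C_*$ are those in the statement. The last map is
$(\varepsilon,0)\colon M\oplus k\to k$, which does not split.

To prove exactness we introduce weights. Give $t$ weight $1$. In each of
$P$, $Q$ and $R$, give the generators in degrees $0,1,2,3$, where present,
the weights $0,1,p,p+1$. Weight the four adjoined copies of $k$ so that the
differentials of $X$ and $Y$ preserve weight. Then $\phi$ raises weight by
$r-p$ and $\psi$ raises it by $r$. Now add $p/2$ to all weights in $Y$.
After this, $d'$ preserves weight and $d''$ raises it by exactly $r-p/2>0$.
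The finite filtration by weight has a spectral sequence that starts from
the homology of $d'$, and whose next possibly nonzero differential is
induced by $d''$. By \eqref{eq:homology}, that differential is exact. So
$C_*$ is exact.

Finally, $G/\langle a^p\rangle$ and $G/\langle b^p\rangle$ are abelian of
rank two, so there is no periodic pair. A proper subcollection is either a
chain or has no inclusions, and it is rigid by Theorem~\ref{thm:int} or
Lemma~\ref{le:maps}(iii).
\end{proof}

An abelian $p$-group has a subgroup $C_{p^2}\times C_{p^2}$ if and only if
its Frattini subgroup is not cyclic. The next theorem shows that these are
the only abelian $p$-groups for which the converse of
Lemma~\ref{le:periodic} fails.

\begin{theorem}\label{thm:abelian}
For a finite abelian $p$-group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every collection of subgroups of $G$ with no periodic pair is
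rigid.
\item[(ii)] The Frattini subgroup $\Phi(G)$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Phi(G)$ is not cyclic, induce the complex of Theorem~\ref{thm:example}
from a subgroup $C_{p^2}\times C_{p^2}$. The Brauer quotient at that
subgroup shows that the last map still does not split. So (i) fails.

Suppose that $\Phi(G)$ is cyclic. For an abelian $p$-group $E$, write $V_E$
and $V_E(C^*)$ for the varieties attached to its largest elementary abelian
subgroup. Let $C^*$ be a nonzero reduced complex with no periodic pair of
stabilisers, and let $s$ be the largest rank of a stabiliser. We must show
that $C^*$ is not exact. If $s\le1$, all stabilisers are cyclic, hence
maximal, and Lemma~\ref{le:maps}(iii) applies. The remaining case follows
from the last of these three statements.
\begin{enumerate}
\item[(a)] A stabiliser $E$ of rank at least $s-1$ with $E\cap\Phi(G)=1$ is
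maximal.
\item[(b)] If $s\ge1$, and $F$ is a stabiliser of rank $s$ with
$F\cap\Phi(G)=1$, then $V_F\subseteq V_G(C^*)$.
\item[(c)] If $s\ge2$, then $\dim V_G(C^*)\ge s$.
\end{enumerate}

A subgroup $E$ meeting $\Phi(G)$ trivially is elementary abelian, and has a
complement in $G$ containing $\Phi(G)$. In particular, $E$ is a direct
factor of every subgroup containing it. If $E<E'$ are stabilisers, the other
factor of $E'$ is not cyclic, so the rank of $E'$ exceeds that of $E$ by at
least two. This proves (a).

For (b), choose a chief series in which $G_s$ is a complement to $F$
containing $\Phi(G)$. Then $|F\cap G_j|=p^{s-j}$ for $j\le s$. If
$E\prec F$, the index $j$ in \eqref{eq:order} is less than $s$. So
$E\cap G_s=1$, and $|E|\le p^j|E\cap G_j|\le p^{s-1}$. By (a),
Proposition~\ref{pr:key} applies to $F$, and (b) follows.

We prove (c) by induction on $|G|$. By (b), we may assume that
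$\Phi(G)\ne1$, and that every stabiliser of rank $s$ contains the subgroup
$Z=\langle z\rangle$ of order $p$ in $\Phi(G)$. The Brauer quotient
$D^*=C^*(Z)$ is a reduced complex for $G/Z$. Its stabilisers are the groups
$F/Z$, where $F\ge Z$ is a stabiliser of $C^*$. They include no periodic
pair, and their largest rank $s'$ is $s$ or $s-1$. Since $G$ and $G/Z$ have
the same rank, the natural map $\rho\colon V_G\to V_{G/Z}$ has a line as
kernel and a hyperplane as image.

There is an irreducible closed subset $W$ of
$V_{G/Z}(D^*)\cap\rho(V_G)$ of dimension at least $s-1$. If $s'=s$, this
follows from the induction hypothesis by intersecting with the hyperplane.
If $s'=s-1$, let $F$ be a stabiliser of $C^*$ of rank $s$. The rank of $F/Z$
is smaller, so $Z\not\le\Phi(F)$. Since $\Phi(G)$ is cyclic, this forces
$\Phi(F)=1$ and $F\cap\Phi(G)=Z$. So (b) applies to $D^*$ and $F/Z$, and we
may take $W=V_{F/Z}=\rho(V_F)$.

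Let $E$ be a stabiliser of $C^*$ not containing $Z$. Then $E\cap\Phi(G)=1$
and $E$ has rank at most $s-1$. We claim that $W\not\subseteq V_{EZ/Z}$.
Otherwise $E$ has rank $s-1$ and $W=V_{EZ/Z}$. Being irreducible, $W$ lies
in $V_{F'/Z}$ for some stabiliser $F'\ge Z$ of $C^*$. This gives $E<F'$,
contrary to (a).

Hence the nonzero points of $W$ that lie in none of these subspaces
$V_{EZ/Z}$ form a dense open subset $W^\circ$. Let $u$ represent a point of
$\rho^{-1}(W^\circ)$, and consider the filtration
\[
0\subseteq(z-1)^{p-1}C^*\subseteq(C^*)^Z\subseteq C^*.
\]
The middle quotient is $D^*$, which is not perfect over $k[u]$. The terms of
the other two quotients are filtered by modules $k(G/EZ)$ with $E$ as
above, and so they are free over $k[u]$. Therefore $C^*$ is not perfect over
$k[u]$. Thus $V_G(C^*)$ contains $\rho^{-1}(W^\circ)$, which has dimension
at least $s$. This proves (c).
\end{proof}

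\begin{rk}
In Theorem~\ref{thm:main}(ii), the elementary abelian groups cannot be
replaced by any larger class of $p$-groups. Suppose that $\Phi(G)\ne1$, and
take an irreducible unitary representation of $G$ on which $\Phi(G)$ acts
nontrivially. Then $\Phi(G)$ fixes no point of the unit sphere, so every
point stabiliser has index at least $p^2$. Take the chain complex of an
equivariant triangulation of the sphere~\cite{Illman}, and adjoin the
augmentation and the fundamental class. The result is exact, but its Brauer
quotient at $G$ is not. Its reduced part is therefore an exact complex with
$G$ as a stabiliser and with no stabiliser of index $p$ in $G$.
\end{rk}

\begin{rk}
Theorem~\ref{thm:main}(i) fails for general finite groups, even for a
single conjugacy class of subgroups of order $p$. Let $Q$ be a nonabelian
group of order prime to $p$, and let $G=Q\wr E$ with $E\cong C_p$ and base
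group $N$. Take $k$ algebraically closed. Then $kQ$ has a summand $W\oplus W$
with $W$ simple, so $k(G/E)=(kQ)^{\otimes p}$ has the summand
$U\otimes(k^2)^{\otimes p}$, where $U=W^{\otimes p}$. Hence both $U$ and
$U\otimes k(G/N)$ are summands of $k(G/E)$.

Tensoring the periodicity complex of $G/N$ with $U$ gives an exact complex
$C^*$ with these terms. It is not contractible, because $U$ is not free over
$E$. The complex $C^*\oplus C^*[1]$ has class zero in the split Grothendieck
group. So adding suitable contractible complexes turns each of its terms
into a direct sum of copies of $k(G/E)$.
\end{rk}

\begin{rk}
We have not classified the rigid collections in an arbitrary $p$-group, and
Theorem~\ref{thm:example} shows that any classification must involve more
than pairs. In particular, we do not know whether the absence of inclusions
of index $p$ implies rigidity for all collections in a nonabelian group of
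exponent $p$.
\end{rk}

\end{document}
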